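\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amscd}

\title[Construction of $t$-structures by a countable tower]{Construction of $t$-structures by a countable tower of cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18G80 (primary); 18E10 (secondary)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem{para}[thm]{}

\newcommand{\A}{\mathcal{A}}
\newcommand{\CM}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\SM}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\CC}{\boldsymbol{\mathsf{C}}}
\newcommand{\D}{\boldsymbol{\mathsf{D}}}
\newcommand{\T}{\boldsymbol{\mathsf{T}}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\lto}{\longrightarrow}
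\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\id}{id}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alonso, Jerem\'{\i}as and Souto that every set of objects in the derived category of a Grothendieck category generates a $t$-structure. The truncation of a complex is obtained as the union of a functorial sequence of mapping cones indexed by the natural numbers. The proof uses no transfinite induction, resolutions, Gabriel--Popescu embedding or representability theorem. A variant proves Neeman's extension to well generated categories.
\end{abstract}

\maketitle

\section*{Introduction}

A $t$-structure on a triangulated category \cite{BBD} is determined by its aisle, the subcategory of objects in non-positive degrees. Candidates for aisles are easy to write down: take some objects and close them under positive shifts, extensions and coproducts. The difficulty is to produce the truncation triangles. The main theorem of Alonso, Jerem\'{\i}as and Souto \cite[Theorem 3.4]{AJS} says that they exist in the derived category of any Grothendieck category $\A$. Precisely, for every complex $E$, the smallest cocomplete pre-aisle $\U$ of $\D(\A)$ containing $E$ is an aisle.

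The natural way to truncate a complex $M$ is to cone off all the maps from non-negative shifts of $E$ and to repeat. Unless $E$ is compact, new maps may appear in the limit, so the process is continued transfinitely. One must then prove that it stops, and that $\U$ is stable for the uncountable direct limits met along the way. In \cite{AJS} this is done for modules, by means of K-projective resolutions and homotopy colimits over arbitrary directed sets. The result is carried over to $\A$ by a derived Gabriel--Popescu theorem, which rests on the Bousfield localizations of \cite{AJS0}. There are later versions for exact categories \cite{SS} and for presentable stable $\infty$-categories \cite[Propositions 1.4.4.11 and 1.3.5.21]{Lu}, where the transfinite argument is part of the general theory. Neeman \cite{N3} found a different proof, valid in every well generated triangulated category. He defines a cohomological functor with values in possibly large groups, bounds their size by a factorization lemma, and applies Brown representability. To recover the theorem for $\D(\A)$ one also needs to know that this category is well generated.

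In this paper we keep the naive process and change what is coned off. We use \emph{all the complexes of $\U$ below a fixed size}, and we stop after countably many steps. This gives a functor $L$ on complexes, with a natural inclusion $M \to LM$. It is easy to see that $LX$ is acyclic when $X \in \U$. By naturality, $M \to LM$ then kills every map from an object of $\U$, however large. A few lines with triangles show that $LM$ is the truncation of $M$. We never need to factor a map into a direct limit through one of its terms, which was the reason for going beyond the natural numbers. The only prerequisites are the axioms of a Grothendieck category and the basic properties of its derived category.

The paper is arranged as follows. The first section fixes the terminology. In the second we show that a chain map from a small complex to a complex of $\U$ factors through a small complex of $\U$. This is a version for chain maps of Neeman's factorization lemma \cite[Lemma 2.2]{N3}, the closest antecedent of our argument, and we prove it from scratch by the same kind of induction.

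The third section contains the construction and the theorem. Our tower is the beginning of Quillen's small object argument, and has the shape used for compact generators in \cite[Theorem A.1]{AJS}. Its acyclicity on $\U$ is the familiar vanishing of a phantom tower, see \cite{Ch} and \cite[Section 2]{Mo}. Neeman has also described the objects of the aisle by countable homotopy colimits \cite[Proposition 2.5]{N3}. What is new, as far as we know, is to deduce the existence of the truncations from this vanishing by naturality, and to identify them with the union of the tower.

In an appendix, which the main text does not use, we adapt the argument to prove Neeman's theorem without Brown representability.

\section{Preliminaries on aisles}

We follow the terminology of \cite{KV} and \cite{AJS}. Subcategories are full and closed under isomorphisms. Let $\T$ be a triangulated category with coproducts. A \emph{pre-aisle} is a subcategory $\U$ that contains $0$ and is stable for the shift $[1]$ and for extensions. It is then stable for cones. It is \emph{cocomplete} if it is stable for coproducts. Write $\U^\perp$ for the subcategory of objects $B$ with $\Hom_{\T}(X,B)=0$ for all $X \in \U$. A pre-aisle is an \emph{aisle} if $(\U,\U^\perp[1])$ is a $t$-structure. This amounts to the existence, for each $M \in \T$, of a distinguished triangle
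\[
N \lto M \lto B \overset{+}{\lto} \qquad \text{with } N \in \U,\ B \in \U^\perp,
\]
the other axioms being automatic.

Let $\A$ be a Grothendieck category, that is, a cocomplete abelian category with a generator and exact filtered direct limits (axiom AB5). The category of complexes $\CC(\A)$ is again a Grothendieck category. We call its arrows \emph{chain maps}, and those of $\D(\A)$ \emph{morphisms}. We write $H$ for total cohomology, which commutes with filtered direct limits. Recall that coproducts in $\D(\A)$ are computed termwise, and that the distinguished triangles are, up to isomorphism, those given by short exact sequences of complexes. Every morphism $X \to M$ is represented by chain maps $X \leftarrow X' \to M$, the first a quasi-isomorphism. A morphism $f$ is invertible if and only if $H(f)$ is.

The following observation is standard, cf.\ \cite{BN}.

\begin{lem}\label{union}
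Let $\U$ be a cocomplete pre-aisle of $\D(\A)$. If a complex $X$ is the union of subcomplexes $0=X_0 \subset X_1 \subset \cdots$ with $X_{n+1}/X_n \in \U$ for all $n \in \NN$, then $X \in \U$.
\end{lem}

\begin{proof}
Each $X_n$ is in $\U$ by induction, and by AB5 there is an exact sequence
\[
0 \lto \bigoplus_n X_n \xrightarrow{1-\mathrm{shift}} \bigoplus_n X_n \lto X \lto 0. \qedhere
\]
\end{proof}

\section{Cocomplete pre-aisles and small complexes}

In this section and the next, $\E$ is a set of complexes and $\U$ is the smallest cocomplete pre-aisle of $\D(\A)$ containing $\E$.

\begin{para}
Let $G$ be the coproduct of all the shifts of a generator of $\CC(\A)$ and of all the shifts of the members of $\E$. Thus $G$ is a generator and $G[1] \cong G$. Fix an infinite cardinal $\kappa \geq \#\End_{\CC(\A)}(G)$, and let $P$ be the coproduct of $\kappa$ copies of $G$. We call a complex \emph{small} if it is a quotient of $P$.

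The members of $\E$ are small. So are shifts and quotients of small complexes, and coproducts of at most $\kappa$ of them. Every complex is the directed union of its small subcomplexes. Since $P$ has only a set of quotients, we may choose a \emph{set} $\SM$ of representatives, up to isomorphism in $\CC(\A)$, of the small complexes that belong to $\U$.
\end{para}

\begin{lem}\label{small}
Let $C$ be a small subcomplex of a complex $X$.
\begin{enumerate}
\item[(i)] Every subcomplex of $C$ is small.
\item[(ii)] If $C$ lies in the sum of a family of subcomplexes $X_i \subset X$, $i \in I$, then it lies in the sum of at most $\kappa$ of them.
\item[(iii)] If $C$ lies in the image of a chain map $p \colon Y \to X$, then $C=p(D)$ for a small subcomplex $D \subset Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\pi \colon P \to X$ have image $C$. Let $\Phi$ be the set of chain maps $G \to P$ that factor through a finite subcoproduct; then $\#\Phi \leq \kappa$. By AB5, a subcomplex $Q \subset P$ is the union of its intersections with the finite subcoproducts. Hence $Q$ is the sum of the images of those $\varphi \in \Phi$ that land in $Q$. In particular $Q$ is small, and (i) follows by taking preimages under $\pi$.

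For $J \subset I$ put $P_J := \pi^{-1}(\sum_{i \in J} X_i)$. By AB5, $P$ is the union of the $P_J$ with $J$ finite, so it is the sum of the images of those $\varphi \in \Phi$ that land in one of them. Choose one finite $J$ for each such $\varphi$. The union $I'$ of the chosen sets has $\#I' \leq \kappa$ and $P_{I'}=P$. This proves (ii).

For (iii), apply (ii) to the images of the small subcomplexes of $p^{-1}(C)$.
\end{proof}

\begin{prop}\label{factor}
Every chain map from a small complex to a complex in $\U$ factors in $\CC(\A)$ through a member of $\SM$.
\end{prop}

\begin{proof}
Let $\V$ be the class of complexes $X$ such that every chain map $f \colon C \to X$ with $C$ small factors through a member of $\SM$. It contains $\E$, and it is stable for $[1]$ and for direct summands in $\CC(\A)$. We check four more properties.

\emph{Acyclic complexes belong to $\V$.} This is a classical closure argument, cf.\ \cite[\S 10.4]{W}. Let $X$ be acyclic and put $C_0 := f(C)$. If $C_n \subset X$ is small, its cycles form a small subcomplex of the image of the chain map $d \colon X[-1] \to X$. By Lemma \ref{small}(iii) they are boundaries in some small subcomplex $C_{n+1} \supset C_n$ of $X$. The union of the $C_n$ is small, and it is in $\U$ because it is acyclic.

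\emph{$\V$ is stable for coproducts.} A coproduct $\bigoplus_{i \in I} X_i$ is the sum of the small subcomplexes of the various $X_i$. By Lemma \ref{small}(ii), $f(C)$ lies in $\bigoplus_{i \in J} C_i$ with $\#J \leq \kappa$ and $C_i \subset X_i$ small. If $X_i \in \V$, the inclusion $C_i \subset X_i$ factors through some $S_i \in \SM$. Then $f$ factors through $\bigoplus_{i \in J} S_i$, which is small and in $\U$.

\emph{$\V$ is stable for extensions in $\CC(\A)$.} Let $0 \to X \to Y \to Z \to 0$ be exact with $X,Z \in \V$, and let $f \colon C \to Y$ with $C$ small. The composite $C \to Z$ factors through some $S \in \SM$. Pulling back the sequence along $S \to Z$, we may assume that $Z=S$. By Lemma \ref{small}(iii) there is a small $D \subset Y$ that contains $f(C)$ and maps onto $S$. The complex $D \cap X$ is small, so its inclusion in $X$ factors through some $S' \in \SM$. Therefore the inclusion $D \subset Y$ factors through the pushout $Y'$ of $D \leftarrow D \cap X \to S'$. Now $Y'$ is small, being a quotient of $D \oplus S'$, and it is in $\U$ by the exact sequence $0 \to S' \to Y' \to S \to 0$.

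\emph{$\V$ is invariant under quasi-isomorphisms.} A quasi-isomorphism $X \to Y$ gives chain maps
\[
X \lto Y \oplus \Cone(\id_X), \qquad X \oplus \Cone(\id_Y)[-1] \lto Y.
\]
The first is a monomorphism with acyclic cokernel, and the second is an epimorphism with acyclic kernel. As $\V$ contains the acyclic complexes and is stable for extensions and summands, $X \in \V$ if and only if $Y \in \V$.

Thus $\V$ is a cocomplete pre-aisle of $\D(\A)$ containing $\E$, and so $\U \subset \V$.
\end{proof}

\section{Construction of the truncations}

\begin{para}\label{tower}
For a complex $M$, define complexes $M=M_0 \subset M_1 \subset \cdots$ and $LM$ by
\[
M_{n+1} := \Cone\Bigl(\,\bigoplus_{(S,u)} S \lto M_n\Bigr), \qquad LM := \varinjlim_{n \in \NN} M_n .
\]
Here $S$ runs through $\SM$, $u$ runs through the chain maps $S \to M_n$, and the arrow is $u$ on the summand $(S,u)$. A chain map $f \colon M_n \to M'_n$ extends to $M_{n+1} \to M'_{n+1}$ by sending the summand $(S,u)$ identically to the summand $(S,fu)$. So $L$ is an endofunctor of $\CC(\A)$, and the inclusion $\eta_M \colon M \to LM$ is natural.

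The tower of $M_n$ is a tail of the tower of $M$. Hence $L(M_n)=LM$, and $\eta_{M_n}$ is the inclusion $M_n \subset LM$. The successive quotients of the tower are coproducts of complexes $S[1]$ with $S \in \SM$. Lemma \ref{union}, applied to $\U[1]$, gives
\begin{equation}\label{quot}
LM/M_n \in \U[1] \qquad \text{for all } n \in \NN.
\end{equation}
\end{para}

\begin{lem}\label{kill}
If $f \colon X \to M$ is a morphism in $\D(\A)$ with $X \in \U$, then $\eta_M f=0$.
\end{lem}

\begin{proof}
Replacing $X$ by a quasi-isomorphic complex, we may assume that $f$ is a chain map. Then $\eta_M f = L(f)\,\eta_X$, so it is enough to see that $LX$ is acyclic. Every term $X_n$ of the tower of $X$ is in $\U$. By Proposition \ref{factor}, the inclusion of a small subcomplex in $X_n$ factors through a member of $\SM$, so it becomes null-homotopic in $X_{n+1}$. Since $X_n$ is the directed union of its small subcomplexes, $H(X_n) \to H(X_{n+1})$ is zero. Therefore $H(LX)=\varinjlim H(X_n)=0$.
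\end{proof}

\begin{thm}\label{main}
Let $\A$ be a Grothendieck category, and let $\U$ be the smallest cocomplete pre-aisle of $\D(\A)$ containing a given complex, or a given set of complexes. Then $\U$ is an aisle. The truncation triangle of a complex $M$ is
\[
(LM/M)[-1] \lto M \overset{\eta_M}{\lto} LM \overset{+}{\lto}.
\]
\end{thm}

\begin{proof}
The first term is in $\U$ by (\ref{quot}). We have to show that $B := LM$ is in $\U^\perp$. Write $\eta_n \colon M_n \to B$ for the inclusions. Let $f \colon X \to B$ be a morphism with $X \in \U$, and form distinguished triangles
\[
X \overset{f}{\lto} B \overset{g}{\lto} B' \overset{+}{\lto}, \qquad
Y_n \lto M_n \overset{g\eta_n}{\lto} B' \overset{+}{\lto}.
\]
By the octahedral axiom $Y_n$ is an extension of $X$ by $(B/M_n)[-1]$, so $Y_n \in \U$ by (\ref{quot}). Lemma \ref{kill}, applied to $M_n$, says that $\eta_n$ kills $Y_n \to M_n$. Hence there is a morphism $r_n \colon B' \to B$ with
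\[
\eta_n = r_n\, g\, \eta_n .
\]
It follows that the kernel of $H(g)$ meets the image of each $H(\eta_n)$ trivially. These images increase and have union $H(B)$. By AB5, $H(g)$ is a monomorphism, that is, $H(f)=0$. As $f$ was arbitrary, \emph{every morphism from an object of $\U$ to $B$ is zero in cohomology}.

Now $(1-r_0g)\eta_0=0$, so $1-r_0g$ factors through $B/M \in \U[1] \subset \U$. By what we have just proved, $H(r_0g)$ is the identity, and $r_0g$ is an automorphism of $B$. Since $r_0gf=0$, we conclude that $f=0$.
\end{proof}

\begin{rem}
If $\E$ is stable for $[-1]$, then $\U[1]$ contains $\E$, so $\U=\U[1]$ is the localizing subcategory generated by $\E$. The existence of Bousfield localizations in $\D(\A)$ \cite{AJS0}, on which the original proof relies, is thus a particular case of the theorem.
\end{rem}

\renewcommand{\thesection}{\Alph{section}}
\setcounter{section}{1}
\setcounter{thm}{0}

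\section*{Appendix: Well generated categories}

Let $\T$ be a well generated triangulated category and $\E$ a set of objects. For a suitable regular cardinal $\alpha$, the $\alpha$-compact objects form an essentially small triangulated subcategory $\CM \supset \E$ with the following properties \cite[Chapters 4 and 8]{N1}.
\begin{enumerate}
\item[(a)] $\CM$ is stable for coproducts of fewer than $\alpha$ objects.
\item[(b)] $\CM^\perp=0$.
\item[(c)] Every morphism $C \to \bigoplus_{i \in I} X_i$ with $C \in \CM$ factors through a coproduct of morphisms $C_i \to X_i$, $i \in J$, where $J \subset I$, $\#J<\alpha$ and $C_i \in \CM$.
\end{enumerate}
As in \cite{BN}, $\hocolim X_n$ denotes the cone of $1-\mathrm{shift}$ on $\bigoplus_n X_n$. An idempotent endomorphism $e$ in $\T$ splits, its image being the homotopy colimit of the sequence whose maps are all $e$ \cite[Proposition 1.6.8]{N1}. In particular, cocomplete pre-aisles are stable for direct summands.

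Cones in $\T$ are not functorial, but Lemma \ref{kill} only requires that morphisms extend to towers. In the last step, an idempotent takes the place of cohomology. That step is a case of the known passage from precovers to adjoints, see \cite[Proposition 1.4]{N2} and \cite[\S 2.1]{LV}.

\begin{thm}[Neeman \cite{N3}]
The smallest cocomplete pre-aisle $\U$ of $\T$ containing $\E$ is an aisle.
\end{thm}

\begin{proof}
Let $\SM$ be a set of representatives of $\CM \cap \U$. We begin with Neeman's lemma: for $X \in \U$, every morphism from an object of $\CM$ to $X$ factors through a member of $\SM$. The class of objects with this property contains $\E$, and is stable for $[1]$ and, by (a) and (c), for coproducts. Let $X \to Y \to Z \overset{+}{\to}$ be a triangle with $X$ and $Z$ in the class, and let $f \colon C \to Y$ with $C \in \CM$. Factor $C \to Z$ through $S \in \SM$, and complete to a morphism from a triangle $D \to C \to S \overset{+}{\to}$ to the given one. Then $D \in \CM$, so $D \to X$ factors through some $S' \in \SM$. Hence $f$ factors through the homotopy pushout of $C \leftarrow D \to S'$. This is an extension of $S$ by $S'$, so it lies in $\CM \cap \U$. The class is thus stable for extensions, and it contains $\U$.

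Given $M \in \T$, build a tower $M_n$ as in \ref{tower}, using morphisms of $\T$, and put $B := \hocolim M_n$. The cones of the morphisms $M \to M_n$ are in $\U[1]$ by the octahedral axiom. Apply the $3 \times 3$ lemma \cite[Proposition 1.1.11]{BBD} to the left square of
\[
\begin{CD}
\bigoplus_n M @>{1-\mathrm{shift}}>> \bigoplus_n M @>{\mathrm{sum}}>> M \\
@VVV @VVV @VV{\eta}V \\
\bigoplus_n M_n @>{1-\mathrm{shift}}>> \bigoplus_n M_n @>>> B.
\end{CD}
\]
It provides $\eta$ such that the diagram commutes and the cones of the three vertical arrows form a distinguished triangle. So $\eta$ is the canonical morphism $M_0 \to B$, and $\Cone(\eta) \in \U[1]$.

Let $f \colon X \to M$ with $X \in \U$. It extends step by step to a morphism of towers, because $M_n \to M_{n+1}$ kills all morphisms from $\SM$. Thus $\eta f$ factors through $\hocolim X_n$. Each $X_n$ is in $\U$, so $X_n \to X_{n+1}$ kills all morphisms from $\CM$, by the first paragraph. By (c), the same holds for the shift of $\bigoplus_n X_n$. Then $1-\mathrm{shift}$ is invertible by (b), so $\hocolim X_n=0$ and $\eta f=0$.

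Finally, let $\eta' \colon B \to B'$ be the same construction applied to $B$. The cone of $\eta'\eta$ is in $\U[1]$, so $\eta=r\eta'\eta$ for some $r$, as in Theorem \ref{main}. The endomorphism $e := r\eta'$ of $B$ kills all morphisms from $\U$, and $1-e$ factors through $\Cone(\eta) \in \U$. Hence $e(1-e)=0$. The image $B_0$ of the idempotent $e$ lies in $\U^\perp$, and $\eta=e\eta$ factors through it. The cone of $M \to B_0$ is a direct summand of $\Cone(\eta)$, so it belongs to $\U[1]$. This gives the truncation triangle of $M$.
\end{proof}

\begin{thebibliography}{AJS00}

\bibitem[AJS00]{AJS0} L. Alonso Tarr\'{\i}o, A. Jerem\'{\i}as L\'opez, M. J. Souto Salorio, \emph{Localization in categories of complexes and unbounded resolutions}, Canad. J. Math. \textbf{52} (2000), 225--247.

\bibitem[AJS03]{AJS} L. Alonso Tarr\'{\i}o, A. Jerem\'{\i}as L\'opez, M. J. Souto Salorio, \emph{Construction of $t$-structures and equivalences of derived categories}, Trans. Amer. Math. Soc. \textbf{355} (2003), 2523--2543; arXiv:math/0203009.

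\bibitem[BBD]{BBD} A. A. Beilinson, J. Bernstein, P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[BN]{BN} M. B\"okstedt, A. Neeman, \emph{Homotopy limits in triangulated categories}, Compositio Math. \textbf{86} (1993), 209--234.

\bibitem[Ch]{Ch} J. D. Christensen, \emph{Ideals in triangulated categories: phantoms, ghosts and skeleta}, Adv. Math. \textbf{136} (1998), 284--339.

\bibitem[KV]{KV} B. Keller, D. Vossieck, \emph{Aisles in derived categories}, Bull. Soc. Math. Belg. S\'er. A \textbf{40} (1988), 239--253.

\bibitem[LV]{LV} R. Laking, J. Vit\'oria, \emph{Definability and approximations in triangulated categories}, Pacific J. Math. \textbf{306} (2020), no.~2; arXiv:1811.00340.

\bibitem[Lu]{Lu} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem[Mo]{Mo} G. C. Modoi, \emph{On perfectly generating projective classes in triangulated categories}, Comm. Algebra \textbf{38} (2010); arXiv:0811.0404.

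\bibitem[N1]{N1} A. Neeman, \emph{Triangulated categories}, Ann. of Math. Stud. \textbf{148}, Princeton Univ. Press, 2001.

\bibitem[N2]{N2} A. Neeman, \emph{Some adjoints in homotopy categories}, Ann. of Math. (2) \textbf{171} (2010), 2143--2155.

\bibitem[N3]{N3} A. Neeman, \emph{The $t$-structures generated by objects}, Trans. Amer. Math. Soc. \textbf{374} (2021), 8161--8175; arXiv:1808.05267.

\bibitem[S\v{S}]{SS} M. Saor\'{\i}n, J. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{On exact categories and applications to triangulated adjoints and model structures}, Adv. Math. \textbf{228} (2011), 968--1007; arXiv:1005.3248.

\bibitem[W]{W} C. A. Weibel, \emph{An introduction to homological algebra}, Cambridge Univ. Press, 1994.

\end{thebibliography}

\end{document}
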